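\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Sign-free fermionic formulas for all diagonal coset branching functions}
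\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a fermionic formula without minus signs for every branching
function of a diagonal coset of an untwisted affine Lie algebra. The type,
the levels, the number of tensor factors and all highest weights are
arbitrary. The branching function is the generating function of the rigged
configurations which satisfy a finite system of explicit inequalities. The
tensor factors constrain the coriggings and the summand constrains the
riggings. In particular the formula applies to all irreducible modules in
the unitary discrete series of the simply-laced $W$-algebras.
\end{abstract}

\maketitle

\pagestyle{plain}

\section{Introduction}

The branching functions of a diagonal coset are the power series
$b^\la_{\bla}(q)$ defined by
\begin{equation}\label{branch}
 \ch_{\la^1,\ell_1}\cdots\ch_{\la^k,\ell_k}
 =\sum_{\la} b^\la_{\bla}(q)\,\ch_{\la,\ell},
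 \qquad \ell=\ell_1+\dots+\ell_k.
\end{equation}
Here $\bla=(\la^1,\dots,\la^k)$, and $\ch_{\la,\ell}$ is the character of
the integrable module of level $\ell$ and classical highest weight $\la$
over the affinization of a simple Lie algebra $\g$. These series are the
characters of coset conformal field theories. When $\g$ is simply-laced,
$k=2$ and $\ell_2=1$, they are, up to powers of $q$, the irreducible
characters of the unitary discrete series of the $W$-algebra of $\g$
\cite{ACL}.

The Weyl--Kac formula computes branching functions by alternating sums, and
the path model \cite{Lit} interprets their coefficients one at a time. A
fermionic formula gives different information. It presents the whole series
as a sum over occupation numbers of finitely many kinds of quasi-particles,
weighted by a quadratic form and by $q$-binomial coefficients.
Combinatorially it is a sum over rigged configurations \cite{KR}. Formulas
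of this kind for vacuum weights were proposed by Kedem, Klassen, McCoy and
Melzer \cite{KKMM} and by Kuniba, Nakanishi and Suzuki \cite{KNS}, and
polynomial versions were conjectured in \cite{HKOTY}. For $\g=sl_2$ general
weights are treated in \cite{S96,Wel}.

In higher rank the closest earlier result is due to Schilling and Shimozono
\cite{SS}. They described the level-restricted rigged configurations of
type $A$ by a tableau of bounds on the riggings; a type $C$ analogue appears
in \cite{OSS}. By taking a limit they found a formula for \eqref{branch} in
type $A$ with $k=2$, where $\la$ is arbitrary, $\la^1$ is a multiple of a
fundamental weight, and $\la^2=0$. Its $q$-binomial form involves
inclusion-exclusion. As a step towards other triples they conjectured that a
second weight can be imposed by bounding the riggings from the other side
\cite[Conjecture 8.3]{SS}.

In this paper all restrictions on the type and on the weights are removed.
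To each of the $k+1$ weights in \eqref{branch} we attach one family of
inequalities (Definition~\ref{def res}). We show that $b^\la_{\bla}(q)$ is
the generating function of the rigged configurations satisfying all of them
(Theorem~\ref{main}). It follows that every branching function is a finite
sum of fermionic sums which share one quadratic form and carry no signs
(Theorem~\ref{thm ferm}). The main difficulty is that the inequalities for
$\la$ and those for the $\la^j$ concern the same strings. We overcome it by
showing that the latter are invariant under the Kashiwara operators which
account for the former (Lemma~\ref{invariance}). Our results are identities
of generating functions. We do not construct a bijection with paths, and we
do not prove the conjecture of \cite{SS}, which concerns a specific
bijection.

Several ingredients have precedents. The crystal structure on rigged
configurations is that of Schilling \cite{S06} and of Schilling and
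Scrimshaw \cite{SSc}. Our inequalities play the role of the type $A$
lower bound tableaux of \cite{S06}, and they resemble the slope conditions
for shuffle algebras \cite{Neg}. Proposition~\ref{product} is a two-sided
version of the quotient formula of Mozgovoy \cite{Moz} and of the $M=N$
theorem of Di Francesco and Kedem \cite{DK} and Lin \cite{Lin}. The
factorization in Section~\ref{sec cut} is the mechanism behind the spinon
formulas of \cite{HKOTY}. The functional used there is suggested by the
expansions in Weyl modules of \cite{CF,KL}. We prove the versions of these
statements that we need, except for the crystal structure.

The paper is organized in five sections. Section~\ref{sec note} fixes
notation. Section~\ref{sec rc} introduces the rigged configurations and the
inequalities, and states Theorem~\ref{main}. The fermionic expression is
derived from it in Section~\ref{sec ferm}. Section~\ref{sec proof} is
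devoted to the proof of Theorem~\ref{main}.

\section{Notation}
\label{sec note}

Let $\g$ be a simple Lie algebra of rank $r$ with simple roots $\alpha_a$,
fundamental weights $\omega_a$, weight lattice $P$, Weyl group $W$, highest
root $\theta$ and Coxeter number $h$. Normalize the invariant form by
$\|\theta\|^2=2$. Put $t_a=2/\|\alpha_a\|^2$ and
$\alpha_a^\vee=t_a\alpha_a$, and let $Q^\vee$ be the lattice spanned by the
$\alpha_a^\vee$. For a weight $\mu$ write $\mu_a=(\mu|\alpha_a^\vee)$ and
$\mu^*=-w_0\mu$. Let $P^+$ be the set of dominant weights and
$P^+_\ell=\{\la\in P^+\mid(\la|\theta)\le\ell\}$. The irreducible characters
of $\g$ are denoted by $\chi_\la$.

We write $(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i)$ and $(q)_n=(q;q)_n$, and we put
$(q)_\eta=\prod_a(q)_{\eta_a}$ for $\eta\in P^+$. The $q$-binomial
$\qbin{m+p}{m}$ vanishes unless $m,p\ge0$, and $1/(q)_n=0$ for $n<0$. A bar
denotes the substitution $q\mapsto q^{-1}$.

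Let $\RR=\Z[P]^W((q))$. For $\la\in P^+_\ell$ the affine character
$\ch_{\la,\ell}\in\RR$ is normalized by $q=e^{-\delta}$ and
$\ch_{\la,\ell}=\chi_\la+O(q)$. For $f\in\RR$ let $[f]_0$ be the coefficient
of $\chi_0$ in $f$, and define
\begin{equation*}
 D=(q)_\infty^r\prod_{\alpha}(qe^{\alpha};q)_\infty,\qquad
 \langle f\rangle=[Df]_0,
\end{equation*}
where the product is over all roots of $\g$. By the Weyl--Kac formula
\cite{Kac}, $D\,\ch_{\la,\ell}-\chi_\la$ involves only characters $\chi_\mu$
with $\mu\notin P_\ell^+$. Therefore
\begin{equation}\label{orth}
 \langle\ch_{\la,\ell}\,\chi_{\kappa^*}\rangle=\delta_{\la\kappa}
 \qquad\text{for $\la,\kappa\in P^+_\ell$.}
\end{equation}
Suppose that $f\in\RR$ is invariant under the translations
\begin{equation}\label{transl}
 e^\mu\mapsto q^{(\mu|\gamma)+\ell\|\gamma\|^2/2}e^{\mu+\ell\gamma}
 \qquad(\gamma\in Q^\vee).
\end{equation}
Then its product with the Weyl--Kac denominator is alternating for the
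affine Weyl group, so that
\begin{equation}\label{expand}
 f=\sum_{\la\in P_\ell^+}\langle f\chi_{\la^*}\rangle\,\ch_{\la,\ell}.
\end{equation}

\section{Rigged configurations}
\label{sec rc}

\subsection{Sites and configurations}

A \emph{site} is a pair $s=(a,i)$ consisting of a color $1\le a\le r$ and a
length $i\ge1$. Its \emph{position} is $\tau_s=i/t_a$, and we put
$\gamma_s=\alpha_a^\vee$. For a finitely supported integer-valued function
$m$ on the sites define
\begin{gather*}
 \beta_m(u)=\sum_{\tau_s>u}m_s\gamma_s,\qquad
 |m|=\int_0^\infty\beta_m(u)\,du=\sum_{a,i}i\,m_{(a,i)}\alpha_a,\\
 \cc(m)=\frac12\int_0^\infty\|\beta_m(u)\|^2du=\frac12\,m\cdot Bm .
\end{gather*}
Here $B$ is the integer matrix of \cite{HKOTY}: for $s=(a,i)$ and
$s'=(b,j)$,
\begin{equation*}
 B_{ss'}=(\gamma_s|\gamma_{s'})\min(\tau_s,\tau_{s'})
 =(\alpha_a|\alpha_b)\min(t_bi,t_aj).
\end{equation*}
A finite multiset $S$ of sites is identified with its multiplicity function,
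and we put $\gamma_S=\sum_{s\in S}\gamma_s$.

Fix a finite set $\Sigma$ of positive integers. The sites whose position
lies in $\Sigma$ are called \emph{seas}. A \emph{source} is an
integer-valued function $A$ on the sites with two properties. First, there
is a weight $A_\infty$ such that $A_{(a,i)}=(A_\infty)_a$ for large $i$.
Second, with $A_{(a,0)}=0$, the number
\begin{equation*}
 L_{(a,i)}=2A_{(a,i)}-A_{(a,i-1)}-A_{(a,i+1)}
\end{equation*}
is nonnegative unless $(a,i)$ is a sea. Thus
$A_{(a,i)}=\sum_j\min(i,j)L_{(a,j)}$. For $\Sigma=\emptyset$ a source is the
same as a multiplicity array $L$ in the usual sense. A weight $\mu\in P^+$
is identified with the constant source $(a,i)\mapsto\mu_a$.

\begin{definition}
Let $A$ be a source and $\mu\in P^+$. A \emph{rigged configuration} of type
$(A,\mu)$ consists of the following data.
\begin{enumerate}
\item A finitely supported integer-valued function $m$ on the sites, with
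$m_s\ge0$ unless $s$ is a sea. Its vacancy numbers are
\begin{equation*}
 p=A+\mu-Bm.
\end{equation*}
\item A multiset of \emph{strings} at each site $s$. There are $m_s$ of them
if $s$ is not a sea, and countably infinitely many if $s$ is a sea. Each
string carries two integers, its rigging $x$ and its corigging $y$, with
$x+y=p_s$ and $y\ge0$. All but finitely many coriggings are zero.
\end{enumerate}
The weight and the energy of a rigged configuration are
\begin{equation*}
 \wt=A_\infty+\mu-|m|,\qquad E=\cc(m)-A\cdot m+\sum y.
\end{equation*}
Let $\RC(A,\mu)$ be the set of those in which all riggings are nonnegative.
\end{definition}

Two elementary facts will be used repeatedly. First, $\cc(m)-A\cdot m$
equals $\frac12\int\|\beta_m-\varphi\|^2$ plus a constant, where $\varphi$
is a step function of bounded support determined by $A$. Hence only finitely
many $m$ satisfy $\cc(m)-A\cdot m\le d$, and only finitely many rigged
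configurations have energy at most $d$.

Second, put $p_{(a,0)}=0$. Since $(\gamma_s|\gamma_{s'})\le0$ for different
colors, the sequence $i\mapsto p_{(a,i)}$ is concave at every site which
carries no string. It is also eventually equal to $\wt_a$. Consequently an
element of $\RC(A,\mu)$ has $p_s\ge0$ at all sites, and its weight is
dominant.

\subsection{Restricted labels}

The next definition will be applied to riggings as well as to coriggings.

\begin{definition}\label{def res}
Let $\la\in P^+$, and consider a multiset of strings, each with an integer
label $v$. The labels are \emph{$\la$-restricted} if every finite
submultiset $S$ satisfies
\begin{equation}\label{ineq}
 \cc(S)+\sum_{S}v\ \ge\ (\la|\gamma_S).
\end{equation}
\end{definition}

For a single string of color $a$ and length $i$ the inequality reads
$v\ge\la_a-i$. For nonnegative labels only finitely many inequalities
matter.

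\begin{lemma}\label{local}
Suppose the labels are not $\la$-restricted.
\begin{enumerate}
\item The inequality \eqref{ineq} fails for some $S$ such that $\gamma_S$ is
a coroot. In particular this $S$ has fewer than $h$ elements.
\item If all labels are nonnegative, then $S$ can in addition be chosen with
all positions less than $(\la|\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ violate \eqref{ineq}. Go through its strings in order of decreasing
position, keeping the strings met so far partitioned into blocks. Each new
string starts a block of its own. Then, as long as two blocks satisfy
$(\gamma_C|\gamma_{C'})<0$, merge them. The sum of two positive coroots with
negative inner product is a coroot which is no longer than either of them.
So each $\gamma_C$ is a coroot, and merging never increases its length.

Let $C\ne C'$ be final blocks and $u\ge0$. Consider the blocks present once
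all strings of position greater than $u$ have been treated. Their coroots
have nonnegative inner products with each other, and $\beta_C(u)$ and
$\beta_{C'}(u)$ are sums of such coroots. Hence
\begin{equation*}
 (\beta_C(u)|\beta_{C'}(u))\ge0,\qquad\text{and}\qquad
 \|\beta_C(u)\|\ge\|\gamma_C\|\quad\text{if $\beta_C(u)\ne0$.}
\end{equation*}
The first inequality gives $\cc(S)\ge\sum_C\cc(C)$. So some block $C$
violates \eqref{ineq}, which proves (1). If $\tau$ is the largest position
in $C$, the second inequality gives $\cc(C)\ge\tau\|\gamma_C\|^2/2$. Every
coroot $\gamma$ satisfies $(\la|\gamma)\le(\la|\theta)\|\gamma\|^2/2$. Thus
$\tau<(\la|\theta)$ when the labels are nonnegative.
\end{proof}

\subsection{The main theorem}
\label{sec main}

Fix positive integers $\ell_1,\dots,\ell_k$ with sum $\ell$, and weights
$\la^j\in P^+_{\ell_j}$ and $\la\in P_\ell^+$. Put $\sigma_0=0$ and
$\sigma_j=\ell_1+\dots+\ell_j$. Take $\Sigma=\{\sigma_1,\dots,\sigma_k\}$
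and the source
\begin{equation}\label{source}
 A_{(a,i)}=\sum_{j\,:\,\sigma_{j-1}<i/t_a}\la^j_a ,
 \qquad 1\le j\le k.
\end{equation}

\begin{definition}\label{def main}
Let $\RC^\la_{\bla}$ be the set of elements of $\RC(A,\la^*)$ which have
weight $0$, have no string of position greater than $\ell$, and satisfy the
following conditions.
\begin{enumerate}
\item The riggings of all strings are $\la^*$-restricted.
\item For each $1\le j\le k$, the coriggings of the strings with
$\sigma_{j-1}<\tau_s<\sigma_j$ are $\la^j$-restricted, the positions of
these strings being measured from $\sigma_{j-1}$.
\end{enumerate}
\end{definition}

The strings at position $\ell$ have $x=y=0$, and by Lemma~\ref{local} they
may be ignored. The multiplicities at position $\ell$ are determined by the
others through the equation $|m|=\la^*+\la^1+\dots+\la^k$.

\begin{theorem}\label{main}
For every simple Lie algebra $\g$, all levels $\ell_1,\dots,\ell_k$ and all
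weights $\la^j\in P_{\ell_j}^+$ and $\la\in P^+_\ell$,
\begin{equation*}
 b^\la_{\bla}(q)=\sum_{b\in\RC^\la_{\bla}}q^{E(b)}.
\end{equation*}
\end{theorem}

We postpone the proof to Section~\ref{sec proof}.

\begin{ex}
Take $\g=sl_3$, $(\ell_1,\ell_2)=(2,1)$, $\la^1=\la=\theta$ and $\la^2=0$.
Let $\eta$ and $\eta'$ be the weights formed by the vacancy numbers at
positions $1$ and $2$. The multiplicities at position $1$ are the
coefficients of the simple roots in $2\theta-2\eta+\eta'$, and
\begin{equation*}
 \cc(m)-A\cdot m=
 \tfrac12\bigl(\|\theta-\eta\|^2+\|\eta-\eta'\|^2+\|\eta'\|^2\bigr)-1 .
\end{equation*}
Condition (1) forbids two strings at position $1$ of different colors which
both have $x=0$. Condition (2) forbids the same with $y=0$. In particular
$\eta\ne0$.

The pair $(\eta,\eta')=(\theta,0)$ contributes $1$. For $(\theta,\theta)$
there is one string of each color at position $1$, with vacancy number $1$.
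Each condition removes one of the four riggings, and the contribution is
$2q/(1-q)^2$. The two pairs $(3\omega_a,3\omega_a)$ contribute $q^3+O(q^4)$
each, and all other pairs contribute $O(q^4)$. Hence
\begin{equation*}
 b^\la_{\bla}(q)=1+2q+4q^2+8q^3+O(q^4),
\end{equation*}
in agreement with the corresponding character of the $W_3$-algebra.
\end{ex}

\section{Fermionic expression of the branching functions}
\label{sec ferm}

Keep the notation of Section~\ref{sec main}. We encode the labels at a site
$s$ with $\tau_s<\ell$ by a word with one letter $\bullet$ for each string
and $p_s$ letters $\circ$. A string has $x$ letters $\circ$ on its left and
$y$ on its right. At a sea the word is infinite and ends in
$\bullet\bullet\cdots$. The sum of the coriggings at $s$ is the number
$\inv(w)$ of pairs in which a $\bullet$ precedes a $\circ$ in the word $w$.

Let $K$ be the sum of $h$ and the largest value of $(\mu|\gamma)$, where
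$\gamma$ is a coroot and $\mu\in\{\la^*,\la^1,\dots,\la^k\}$. The
\emph{pattern} of a word is defined as follows:
\begin{itemize}
\item the word $w$ itself, if it has fewer than $2K$ letters;
\item the pair $(u,v)$ of its first and last $K$ letters, if it is finite
and has at least $2K$ letters;
\item its first $K$ letters $u$, if it is infinite.
\end{itemize}

The conditions of Definition~\ref{def main} depend only on the patterns.
Indeed, by Lemma~\ref{local} a violation is witnessed by fewer than $h$
strings with labels less than $K-h$. At each site we may take the strings
with the smallest labels. These occur among the first $K$ letters for
condition (1), and among the last $K$ letters for condition (2), which
involves no seas. Let $\Pi$ be the finite set of all families of patterns
$\pi=(\pi_s)_{\tau_s<\ell}$ which exhibit no violation.

Write $|u|_\bullet$ and $|u|_\circ$ for the numbers of letters of each kind
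in $u$. For the three kinds of pattern define
\begin{align*}
 G_w(m,p)&=q^{\inv(w)}\,\delta_{m,|w|_\bullet}\,\delta_{p,|w|_\circ},\\
 G_{(u,v)}(m,p)&=q^{\inv(uv)+|u|_\bullet p'+|v|_\circ m'}\qbin{m'+p'}{m'},
 && m'=m-|uv|_\bullet,\quad p'=p-|uv|_\circ,\\
 G_u(m,p)&=\frac{q^{\inv(u)+|u|_\bullet p'}}{(q)_{p'}},
 && p'=p-|u|_\circ .
\end{align*}
Words with $m'$ letters $\bullet$ and $p'$ letters $\circ$ are enumerated by
$\qbin{m'+p'}{m'}$, or by $1/(q)_{p'}$ when $m'$ is infinite. So each $G$ is
the generating function of the words with the given pattern, and
Theorem~\ref{main} takes the following form.

\begin{theorem}\label{thm ferm}
With $p=A+\la^*-Bm$,
\begin{equation*}
 b^\la_{\bla}(q)=\sum_{\pi\in\Pi}\ \sum_{m}
 q^{\frac12m\cdot Bm-A\cdot m}\prod_{\tau_s<\ell}G_{\pi_s}(m_s,p_s),
\end{equation*}
where $m$ runs over the integer-valued functions on the sites of position at
most $\ell$ such that $|m|=\la^*+\la^1+\dots+\la^k$.
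\end{theorem}

The quadratic form depends only on $\g$ and $\ell$. The weights and the
pattern $\pi$ enter through linear terms and shifts, and through the sites
at which $m_s$ and $p_s$ are frozen. If all weights vanish there are no
inequalities, and the terms combine into a single sum of the kind proposed
in \cite{KKMM,KNS}.

\begin{ex}
Take $\g=E_8$, $\ell_1=\ell_2=1$, $\la^1=\la^2=0$ and $\la=\theta$. Only the
seas at position $1$ carry labels. Let $\eta$ be the weight formed by their
vacancy numbers, and write $\theta=\sum n_a\alpha_a$. The only forbidden
family consists of $n_a$ strings of color $a$ with $x=0$, for all $a$. The
labelings containing it have generating function
$q^{(\eta|\theta)}/(q)_\eta$. Therefore
\begin{align*}
 b^\theta_{\bla}(q)&=\sum_{\eta\in P^+}q^{\|\eta\|^2-(\eta|\theta)+1}\,
 \frac{1-q^{(\eta|\theta)}}{(q)_\eta}\\
 &=q+q^2+q^3+2q^4+2q^5+3q^6+4q^7+\cdots,
\end{align*}
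which matches the Ising character $q\prod_{n\ge1}(1+q^n)$.
\end{ex}

\section{Proof of Theorem \ref{main}}
\label{sec proof}

For $\Sc\subset\RC(A,\mu)$ put
\begin{equation*}
 Z(\Sc)=\sum_{b\in\Sc}q^{E(b)}\chi_{\wt(b)}\in\RR .
\end{equation*}
Let $\RC^{\res}(A,\mu)\subset\RC(A,\mu)$ be the subset on which the riggings
are $\mu$-restricted. We shall show that condition (2) of
Definition~\ref{def main} produces the product of affine characters, that
condition (1) multiplies it by $\chi_{\la^*}$, and that truncation at
position $\ell$ applies the functional $\langle\,\cdot\,\rangle$. In
Sections~\ref{sec prod} and~\ref{sec crystal} there are no seas.

\subsection{A product formula}
\label{sec prod}

For a source $A$ define
\begin{equation*}
 r_A=\sum_{m\ge0}e^{A_\infty-|m|}\,
 \frac{q^{\cc(m)-A\cdot m}}{\prod_s(q)_{m_s}} .
\end{equation*}
The coefficient of each exponential is a rational function of $q$, so that
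$\overline{r_A}$ makes sense. The rank one case is a moment identity of
Cohen and Lenstra \cite{CL}; we include a proof.

\begin{lemma}\label{rank one}
If $\g=sl_2$, then $(qe^{-\alpha};q)_\infty\,r_A$ is a $W$-invariant Laurent
polynomial, which equals $1$ for $A=0$.
\end{lemma}

\begin{proof}
It suffices to treat the case that $q^{-1}$ is the order of a finite field
$\mathbb F$. Let $H$ be the $\mathbb F[[T]]$-module with $L_i$ cyclic
summands of length $i$, and put $z=e^{-\alpha}$. If $G$ has $m_i$ cyclic
summands of length $i$, then by \cite[Chapter II]{Mac}
\begin{equation*}
 |\mathrm{Hom}(G,H)|=q^{-A\cdot m},\qquad
 |\mathrm{Aut}\,G|=q^{-\cc(m)}\prod_i(q)_{m_i}.
\end{equation*}
Hence
$e^{-A_\infty}r_A=\sum_Gz^{\dim G}|\mathrm{Hom}(G,H)|/|\mathrm{Aut}\,G|$.

Sort the homomorphisms by their image $M\subset H$, and let $\dim M=d$. The
contribution of all $G$ of dimension $d+j$ is $1/|GL_{d+j}|$ times the number
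of pairs formed by a nilpotent operator on $\mathbb F^{d+j}$ and a
$T$-linear surjection onto $M$. There are $q^{jd}|GL_{d+j}|/|GL_j|$ linear
surjections. Each is compatible with $q^{-jd}q^{j-j^2}$ operators, because
there are $q^{j-j^2}$ nilpotent $j\times j$ matrices \cite{FH}. The
contribution is thus $q^j/(q)_j$, and
\begin{equation*}
 e^{-A_\infty}r_A=\frac1{(qz;q)_\infty}\sum_{M\subset H}z^{\dim M}.
\end{equation*}
The last sum is palindromic of degree $\dim H$, since $H$ is self-dual.
\end{proof}

\begin{prop}\label{product}
We have $r_0=\prod_{\alpha>0}(qe^{-\alpha};q)_\infty^{-1}$. The quotient
$X_A=r_A/r_0$ is a finite combination of characters, and for $\mu\in P^+$
\begin{equation}\label{T1}
 Z(\RC(A,\mu))=X_A\,H_\mu,\qquad\text{where }H_\mu=\overline{X_\mu}.
\end{equation}
\end{prop}

\begin{proof}
Fix a color $a$, and let $n$ be the part of $m$ of the other colors. The
restriction of $A-Bn$ to color $a$ is a source for $sl_2$. By
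Lemma~\ref{rank one}, $(qe^{-\alpha_a};q)_\infty r_A$ is therefore invariant
under the reflection $s_a$. It is $e^{A_\infty}$ times a power series in the
$e^{-\alpha_b}$, $b\ne a$, whose coefficients are Laurent polynomials in
$e^{-\alpha_a}$. Series of this kind can be multiplied, compatibly with
$s_a$, and the series for $A=0$ is invertible because it starts with $1$.
Hence $X_A$ is $s_a$-invariant. So is
$r_0\prod_{\alpha>0}(qe^{-\alpha};q)_\infty$, since $s_a$ permutes the
positive roots other than $\alpha_a$. This holds for all $a$. The first
series is supported on weights $\le A_\infty$ and hence has finite support.
The second is supported on weights $\le0$ and hence equals $1$.

By Euler's identities $\overline{1/(qz;q)_\infty}=(z;q)_\infty$ as a power
series in $z$. Consequently
\begin{equation}\label{rr}
 r_A\,\overline{r_\mu}=X_AH_\mu\prod_{\alpha>0}(1-e^{-\alpha}).
\end{equation}
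For $p\in\Z$ the $q$-binomial theorem gives
\begin{equation}\label{split}
 \frac{(q^{p+1};q)_m}{(q)_m}
 =\sum_{n+n'=m}\frac{q^{pn'}}{(q)_n\,\overline{(q)_{n'}}}.
\end{equation}
Apply this at every site. If $m=n+n'$ and $p=A+\mu-Bm$, then
\begin{equation}\label{split exp}
 \cc(m)-A\cdot m+p\cdot n'
 =\bigl(\cc(n)-A\cdot n\bigr)-\bigl(\cc(n')-\mu\cdot n'\bigr).
\end{equation}
By \eqref{rr}, the multiplicity of $\chi_\kappa$ in $X_AH_\mu$ is therefore
\begin{equation}\label{N sum}
 \sum_{m\ge0,\ \wt=\kappa}q^{\cc(m)-A\cdot m}
 \prod_s\frac{(q^{p_s+1};q)_{m_s}}{(q)_{m_s}}.
\end{equation}
The terms with all $p_s\ge0$ add up to the coefficient of $\chi_\kappa$ in
$Z(\RC(A,\mu))$. It remains to show that the other terms cancel.

Order the sites by position, breaking ties in a fixed way. Given $\kappa$,
the number $p_s$ depends only on the multiplicities at later sites, and it
is nonnegative for large $\tau_s$. Group the remaining terms according to
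the last site $s=(a,i)$ with $p_s<0$ and the part $m''$ of $m$ which is later
than $s$. Write $m=m'+m''$ and $A'=A-Bm''$. The sum over one group is a
multiple of a sum of the form \eqref{N sum} with $A'$ in place of $A$. In
this sum $m'$ runs over the sites up to $s$, with $|m'|$ fixed.

The sequence $j\mapsto A'_{(a,j)}$ is concave for $0\le j\le i+1$, and
\begin{equation*}
 A'_{(a,i+1)}-A'_{(a,i)}=p_{(a,i+1)}-p_s\ge-p_s .
\end{equation*}
Redefine $A'_{(a,j)}=A'_{(a,i)}-p_s-1$ for all $j>i$. The new sequence is a
source for $sl_2$, and
\begin{equation}\label{minus one}
 A'_{(a,j)}+\mu_a-|m'|_a=-1\qquad\text{for $j>i$.}
\end{equation}
Now allow $m'$ to occupy the sites $(a,j)$ with $j>i$ as well, keeping
$|m'|$ fixed. This adds only vanishing terms, because the longest such
occupied site has vacancy number $-1$.

Apply \eqref{split} and \eqref{split exp} again, and fix the parts of $n$ and
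$n'$ of colors other than $a$. By \eqref{minus one}, what is left is a
multiple of the coefficient of $e^{-\omega}$ in $r_{A_1}\overline{r_{A_2}}$,
for two sources $A_1,A_2$ of $sl_2$. By \eqref{rr} in rank one, which holds
for any two sources, this series is $1-e^{-2\omega}$ times a $W$-invariant.
So the coefficient is zero.
\end{proof}

Taking $A=0$ in \eqref{T1} shows that $H_\mu-\chi_\mu$ is a combination of
the $\chi_\kappa$ with $\kappa<\mu$, with coefficients in $q\Z[q]$. Hence we
can write
\begin{equation}\label{c}
 \chi_\la=\sum_{\kappa\le\la}c_{\la\kappa}H_\kappa
 =\sum_{\kappa\le\la}\overline{c_{\la\kappa}}X_\kappa,
 \qquad c_{\la\kappa}\in\Z[q].
\end{equation}
If $\la\in P_\ell^+$, then every $\kappa$ which occurs lies in $P_\ell^+$.
Moreover, each $f\in\RR$ has a unique $q$-adically convergent expansion in
the $H_\eta$. Let $\psi(f)$ be the coefficient of $H_0=1$. The functional
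$\psi$ is $\Z((q))$-linear and continuous.

\subsection{Kashiwara operators}
\label{sec crystal}

Consider rigged configurations of type $(A,0)$, with riggings of either
sign. It is convenient to add, for each color, an \emph{empty string} of
length $0$ with $x=y=0$.

The operator $f_a$ selects, among the strings of color $a$ with minimal
rigging, a longest one. It lengthens this string by one and lowers its
rigging by one, while all other strings keep their coriggings. The result is
undefined if the new corigging is negative. The operator $e_a$ is defined
when the minimal rigging of color $a$ is negative. It selects a shortest
string with this rigging, shortens it by one and raises its rigging by one,
again keeping the other coriggings.

\begin{theorem}[{\cite[Theorem 3.7]{S06}, \cite[Section 3]{SSc}}]
\label{crystal}
The set generated from $b\in\RC(A,0)$ by the operators $e_a$ and $f_a$ is
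isomorphic to the crystal of the irreducible $\g$-module of highest weight
$\wt(b)$.
\end{theorem}

The first reference treats the simply-laced types, and the second derives
the other types by folding. Let $\Bc(A)$ be the union of these crystals.

Suppose that $f_a$ acts on a string of length $i$ and rigging $x$. It lowers
by $2$ the riggings of the longer strings of color $a$, and it fixes the
riggings of the remaining strings of color $a$. Hence
$\varepsilon_a(b)$ is the negative of the minimal rigging of color $a$. A
string of length $i$ and rigging $x$ contributes $-i-x$ to $E$ when it is
added to the others, their coriggings being fixed. So $E$ is invariant under
$f_a$.

The following lemma is the key step. Put
$\cc_\sigma(S)=\frac12\int_\sigma^\infty\|\beta_S(u)\|^2du$.

\begin{lemma}\label{invariance}
Let $b'=f_ab$. Let $A^\circ$ be a source and let $\sigma\ge0$ and $c$ be
integers. If $\sigma>0$, assume that $A^\circ=A$ at position $\sigma$ and
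that $b'$ has a string of color $a$ at that position. For a string at the
site $s$ put $y^\circ=y+A^\circ_s-A_s$. Then the property
\begin{equation}\label{star}
 \Delta(S):=c+\cc_\sigma(S)+\sum_Sy^\circ\ge0
 \quad\text{for all $S$ with positions $>\sigma$}
\end{equation}
holds for $b$ if and only if it holds for $b'$.
\end{lemma}

\begin{proof}
Strings at position $\sigma$, which for $\sigma=0$ are the empty strings,
have $y^\circ\ge0$ and do not contribute to $\cc_\sigma$. They may therefore
be allowed in \eqref{star}.

Let $f_a$ turn the string $v$, of length $i$ and rigging $x$, into $v'$. All
other strings keep their $y^\circ$. So it suffices to consider $S+v$ in $b$
and $S+v'$ in $b'$, where $S$ consists of other strings of position greater
than $\sigma$. For $n\ge t_a\sigma$ put
\begin{equation*}
 G(n)=c+\cc_\sigma\bigl(S+(a,n)\bigr)+\sum_Sy^\circ+(A^\circ-Bm)_{(a,n)},
\end{equation*}
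computed in $b$, and define $G'(n)$ in the same way in $b'$. A string
$u\notin S$ of $b$ with color $a$, length $n$ and rigging $x_u$ satisfies
\begin{equation*}
 \Delta(S+u)=G(n)-x_u ,
\end{equation*}
and likewise for $b'$ and $G'$. Up to an additive constant,
$G(n)=n+\bigl(A^\circ-B(m-S)\bigr)_{(a,n)}$. Thus $G$ is concave except at
the lengths of strings of color $a$ outside $S$, and its slope is eventually
$1$. The same is true of $G'$. Finally, $G'(i)=G(i)$ and
$G'(i+1)=G(i+1)-2$.

Assume \eqref{star} for $b$, and let $i\ge t_a\sigma$. Then $G(i)\ge x$. Let
$u$ be a shortest string of color $a$ outside $S$ with length $j>i$. Since
$v$ is a longest string of minimal rigging, $G(j)\ge x_u\ge x+1$. Concavity
on $[i,j]$ gives $G(i+1)>x$. If there is no such $u$, then $G$ is concave on
$[i,\infty)$ and the same inequality holds. Hence in $b'$
\begin{equation*}
 \Delta(S+v')=G'(i+1)-(x-1)=G(i+1)-x-1\ge0 .
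\end{equation*}

Conversely, assume \eqref{star} for $b'$, and let $i>t_a\sigma$. Then
$G'(i+1)\ge x-1$. Let $u$ be a longest string of $b'$ of color $a$ outside
$S$ with length $j\le i$. By hypothesis it exists and $j\ge t_a\sigma$. Its
rigging is the same as in $b$, so $G'(j)\ge x_u\ge x$. Concavity on
$[j,i+1]$ gives $G'(i)>x-1$. Hence in $b$ we have
$\Delta(S+v)=G(i)-x\ge0$.
\end{proof}

\begin{lemma}\label{closure}
A rigged configuration of type $(A,0)$ lies in $\Bc(A)$ if and only if its
riggings are $0$-restricted.
\end{lemma}

\begin{proof}
Split the strings into two multisets $S$ and $T$. Substituting
$x=A-Bm-y$ gives
\begin{equation*}
 \cc(S)+\sum_Sx=-E+\cc(T)+\sum_T(y-A).
\end{equation*}
So being $0$-restricted is the case $A^\circ=0$, $\sigma=0$, $c=-E$ of
\eqref{star}. It holds on $\RC(A,0)$, and hence on $\Bc(A)$ by
Lemma~\ref{invariance}.

Conversely, let the riggings of $b'$ be $0$-restricted, and suppose that
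$e_a$ selects a string of length $i$ and rigging $x<0$. If $i=1$, then
$x=-1$ by \eqref{ineq}, so this string becomes the empty one. In general,
let $j<i$ be the largest length of a shorter string of color $a$, possibly
empty. Then $p_{(a,j)}\ge x+1$ and $p_{(a,i)}\ge x$, so $p_{(a,i-1)}\ge x+1$
by concavity. Thus $b=e_ab'$ has nonnegative coriggings. The shortened
string is a longest one of minimal rigging in $b$, so $f_ab=b'$. By
Lemma~\ref{invariance} the riggings of $b$ are $0$-restricted. Induction on
$|m|$ completes the proof.
\end{proof}

Add $\mu_a$ to all riggings of color $a$. By Lemma~\ref{closure} this
identifies the set of $b\in\Bc(A)$ such that $\varepsilon_a(b)\le\mu_a$ for
all $a$ with $\RC^{\res}(A,\mu)$. Coriggings and energies are unchanged. Let
$\YY$ be a condition on the sites and coriggings of the strings, and on the
energy, which is constant on each crystal in $\Bc(A)$. The
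Littlewood--Richardson rule for crystals \cite{Kas,Lit} then gives
\begin{equation}\label{T2}
 Z(\RC^{\res}(A,\mu)\cap\YY)=\chi_\mu\,Z(\RC(A,0)\cap\YY).
\end{equation}

\subsection{Filling the seas}

Now let $\Sigma$ be arbitrary. Let $2\rho^\vee$ be the sum of the positive
coroots, and let $m^N$ be the function supported on the seas such that
$\sum_{\tau_s=\sigma}m^N_s\gamma_s=2N\rho^\vee$ for each $\sigma\in\Sigma$.
Put $A^N=A+Bm^N$. This raises $L_s$ by $2N$ at each sea. So for large $N$,
$A^N$ is a source in the sense of Sections~\ref{sec prod}
and~\ref{sec crystal}.

Replacing $(A,m)$ by $(A^N,m+m^N)$ preserves the vacancy numbers and the
weight. It changes $\cc(m)-A\cdot m$ by a constant $c_N$. Fix $d$, and recall
that only finitely many $m$ satisfy $\cc(m)-A\cdot m\le d$. For large $N$,
discard strings with $y=0$ from each sea $s$ until $m_s+m_s^N$ strings are
left. This is a bijection from the rigged configurations of type $(A,\mu)$
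with energy at most $d$ to those of type $(A^N,\mu)$, without seas, with
energy at most $d+c_N$. Each sea retains more than $h$ strings with $y=0$.
So the bijection respects the condition $x\ge0$ and, by
Lemma~\ref{local}(1), all conditions of the form \eqref{ineq}.

We let $N\to\infty$ in two situations. First let $\Sigma=\{\ell\}$, and put
$\Theta_A=Z(\RC(A,0))$. Then \eqref{T1} and \eqref{T2} give
\begin{equation}\label{one sea}
 Z(\RC(A,\mu))=\Theta_AH_\mu,\qquad
 Z(\RC^{\res}(A,\mu))=\Theta_A\chi_\mu .
\end{equation}

Second, let $\Sigma$ and $A$ be as in Section~\ref{sec main}. From now on
$\YY$ denotes condition (2) of Definition~\ref{def main}. By
Lemma~\ref{local}(2), its $j$-th part is unchanged if all strings of
position greater than $\sigma_{j-1}$ are admitted. For the source $A^N$ it
is then the property \eqref{star} with $c=0$ and $\sigma=\sigma_{j-1}$,
where $A^\circ$ is obtained from $A^N$ by omitting the $j$-th summand of
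\eqref{source}. In energy at most $d+c_N$ all seas are occupied, so
Lemma~\ref{invariance} applies. Hence $\YY$ is constant on the crystals of
energy at most $d+c_N$, and \eqref{T2} yields
\begin{equation}\label{many seas}
 Z(\RC^{\res}(A,\la^*)\cap\YY)=\chi_{\la^*}\,Z(\RC(A,0)\cap\YY).
\end{equation}

\subsection{Cutting along a sea}
\label{sec cut}

Suppose that $\ell=\max\Sigma$ and that $A_{(a,i)}=(A_\infty)_a$ for
$i\ge t_a\ell$. Given an element of $\RC(A,\mu)$, let $\eta\in P^+$ be the
weight formed by the vacancy numbers at position $\ell$. The multiplicities
at position $\ell$ are arbitrary integers. So for fixed $\eta$ the element
consists of three independent pieces, and its energy is the sum of theirs.
\begin{enumerate}
\item The function $m^-$ supported on positions $\le\ell$ such that
$\beta_{m^-}=\beta_m$ on $(0,\ell)$, together with the labels at positions
$<\ell$. It satisfies $A_\infty+\mu-|m^-|=\eta$, and its energy is
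$\cc(m^-)-A\cdot m^-+\sum y$.
\item The coriggings at position $\ell$. For color $a$ they form a partition
with parts at most $\eta_a$, so they contribute $1/(q)_\eta$.
\item The strings beyond $\ell$. With positions measured from $\ell$, they
form an element of $\RC(0,\eta)$ of the same weight, without seas. By
\eqref{T1} they contribute $H_\eta$.
\end{enumerate}
For $\Sc\subset\RC(A,\mu)$, let $\Sc_\ell$ be the set of elements of $\Sc$
which have weight $0$ and no string beyond $\ell$. These are exactly the
elements with $\eta=0$. If $\Sc$ is defined by a condition on the strings of
position less than $\ell$, it follows that
\begin{equation}\label{trunc}
 \psi(Z(\Sc))=\sum_{b\in\Sc_\ell}q^{E(b)}.
\end{equation}

Let $\Sigma=\{\ell\}$ and let $A=\kappa$ be a constant source. Denote by
$F_\ell(\kappa,\mu,\eta)$ the generating function of the first pieces.
Denote by $F^{\res}_\ell(\kappa,\mu,\eta)$ the generating function of those
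whose coriggings are $\kappa$-restricted. By \eqref{one sea},
\begin{equation}\label{strip}
 \Theta_\kappa H_\mu=\sum_{\eta\in P^+}F_\ell(\kappa,\mu,\eta)
 \frac{H_\eta}{(q)_\eta}.
\end{equation}

\subsection{Affine characters}

We now identify $\psi$ and the series $\Theta_\kappa$.

\begin{lemma}\label{stable}
If $(\kappa+\mu|\theta)\le2\ell$, then
$\psi(\Theta_\kappa H_\mu)=[X_\kappa H_\mu]_0$.
\end{lemma}

\begin{proof}
By \eqref{strip} the left side is $F_\ell(\kappa,\mu,0)$. By \eqref{T1} the
right side enumerates the elements of weight $0$ in $\RC(\kappa,\mu)$,
without seas. We show that both sums run over the same objects.

In either case put $p(u)=\kappa+\mu-\int_0^u\beta_m$. The function $p(u)_a$
is concave between consecutive strings of color $a$. It is nonnegative at
these strings and at both ends of the range of $u$. So $p(u)$ is dominant for
all real $u$ in this range.

For a term of $F_\ell(\kappa,\mu,0)$ we have $p(\ell)=0$. Hence the value of
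$\beta_m$ just below $\ell$ is dominant. It is therefore a nonnegative
combination of simple coroots, that is, $m_s\ge0$ at position $\ell$.

For a nonempty term of the right side, let $\tau$ be the largest position of
a string. Then $p(\tau)=0$, so the value $\beta$ of $\beta_m$ just below
$\tau$ is a nonzero dominant element of $Q^\vee$. This implies
$(\beta|\theta)\ge2$. Since $(\beta_m(u)|\theta)$ is nonincreasing,
\begin{equation*}
 2\ell\ge(\kappa+\mu|\theta)=\int_0^\tau(\beta_m(u)|\theta)\,du\ge2\tau .
\end{equation*}
Thus $\tau\le\ell$. In both sums any strings at position $\ell$ have
$x=y=0$.
\end{proof}

\begin{prop}\label{theta}
We have $\psi=\langle\,\cdot\,\rangle$. For $\la\in P_\ell^+$,
\begin{equation*}
 \sum_\kappa\overline{c_{\la\kappa}}\,\Theta_\kappa=\ch_{\la,\ell}.
\end{equation*}
\end{prop}

\begin{proof}
Take $A=\kappa$ and $\Sigma=\{\ell\}$, and let $N\to\infty$ in
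$q^{-c_N}r_{A^N}=q^{-c_N}X_{A^N}r_0$. The right side tends to
$\Theta_\kappa r_0$. On the left side each sea contributes $1/(q)_\infty$,
and the sum over the strings beyond $\ell$ factors out as $r_0$. Hence
\begin{equation}\label{explicit}
 \Theta_\kappa=\frac1{(q)_\infty^r}\sum_m
 \frac{e^{\kappa-|m|}\,q^{\cc(m)-\kappa\cdot m}}
 {\prod_{\tau_s<\ell}(q)_{m_s}},
\end{equation}
where $m$ is supported on positions $\le\ell$, nonnegative below $\ell$, and
arbitrary at $\ell$. Subtracting $\gamma\in Q^\vee$ from $\beta_m$ on
$(0,\ell)$ changes only the multiplicities at $\ell$, and it acts on the
summand as the translation \eqref{transl}. Thus \eqref{expand} applies to
$\Theta_\kappa$.

Consider $\kappa=0$. Nonzero elements of $Q^\vee$ have $\|\beta\|^2\ge2$. So
in a term of \eqref{explicit} with $\cc(m)<\ell$, the function $\beta_m$
vanishes on a subinterval of $(0,\ell)$. Consequently
\begin{equation*}
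 \beta_m(u)=\beta_{m'}(u)-\beta_{m''}(\ell-u)
\end{equation*}
almost everywhere, for unique $m',m''\ge0$ such that the two summands have
disjoint supports. Conversely, every pair $m',m''\ge0$ with
$\cc(m')+\cc(m'')<\ell$ arises in this way. Modulo $q^\ell$ the sum in
\eqref{explicit} is therefore the product of $r_0$ with its image under
$e^\mu\mapsto e^{-\mu}$. By Proposition~\ref{product},
$\Theta_0\equiv1/D\pmod{q^\ell}$.

Letting $\ell\to\infty$ in Lemma~\ref{stable} with $\kappa=0$ gives
$\psi(H_\mu/D)=[H_\mu]_0$ for all $\mu$. By linearity and continuity,
$\psi(f)=[Df]_0=\langle f\rangle$.

Finally, fix $\ell$. Lemma~\ref{stable} now states that
$\langle\Theta_\kappa H_\mu\rangle=[X_\kappa H_\mu]_0$ for all
$\kappa,\mu\in P_\ell^+$. Put
$f=\sum_\kappa\overline{c_{\la\kappa}}\Theta_\kappa$. By \eqref{c}, for
$\mu\in P^+_\ell$ we get
$\langle f\chi_{\mu^*}\rangle=[\chi_\la\chi_{\mu^*}]_0=\delta_{\la\mu}$.
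Hence $f=\ch_{\la,\ell}$ by \eqref{expand}.
\end{proof}

\begin{prop}\label{factor}
For $\la\in P_\ell^+$ and $\mu\in P^+$,
\begin{equation*}
 \sum_{\eta\in P^+}F^{\res}_\ell(\la,\mu,\eta)\frac{H_\eta}{(q)_\eta}
 =\ch_{\la,\ell}\,H_\mu .
\end{equation*}
\end{prop}

\begin{proof}
By \eqref{strip} and Proposition~\ref{theta} it suffices to show that
\begin{equation}\label{FF}
 F^{\res}_\ell(\la,\mu,\eta)
 =\sum_\kappa\overline{c_{\la\kappa}}\,F_\ell(\kappa,\mu,\eta).
\end{equation}
Let $A_{(a,i)}=\mu_a$ for $i<t_a\ell$ and $A_{(a,i)}=\mu_a-\eta_a$ for
$i\ge t_a\ell$. This is a source for $\Sigma=\{\ell\}$.

Take an object counted by $F_\ell(\kappa,\mu,\eta)$, and exchange $x$ and
$y$ on all its strings. This is a bijection onto $\RC(A,\kappa)_\ell$, since
the vacancy numbers below $\ell$ agree and $A_\infty+\kappa-|m|=0$. The
vacancy numbers $A+\kappa-Bm$ vanish at position $\ell$. Therefore the sum of
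the two energies is
\begin{equation*}
 2\,\cc(m)-\kappa\cdot m-A\cdot m+\sum(x+y)
 =m\cdot(Bm-\kappa-A)+m\cdot(A+\kappa-Bm)=0 .
\end{equation*}
Both energies are bounded below, so the sums are finite. By \eqref{trunc}
and \eqref{one sea},
\begin{equation*}
 \overline{F_\ell(\kappa,\mu,\eta)}=\psi(\Theta_AH_\kappa).
\end{equation*}
By Lemma~\ref{local}(2), the subset $\RC^{\res}(A,\la)$ is defined by a
condition on the strings of position less than $\ell$. So the same argument
gives
\begin{equation*}
 \overline{F^{\res}_\ell(\la,\mu,\eta)}=\psi(\Theta_A\chi_\la).
\end{equation*}
Now \eqref{FF} follows from \eqref{c}.
\end{proof}

\subsection{End of the proof}

Let $\Sigma$ and $A$ be as in Section~\ref{sec main}. Then
\begin{equation*}
 \cc(m)-A\cdot m=\sum_{j=1}^k\Bigl(\frac12\int_{\sigma_{j-1}}^{\sigma_j}
 \|\beta_m\|^2-\bigl(\la^j\,\big|\,\beta_m(\sigma_{j-1})\bigr)\Bigr)
 +\frac12\int_\ell^\infty\|\beta_m\|^2 .
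\end{equation*}
Cut an element of $\RC(A,0)\cap\YY$ along all the seas, as in
Section~\ref{sec cut}. Let $\eta^j$ be the weight formed by the vacancy
numbers at position $\sigma_j$, and put $\eta^0=0$. The piece between
$\sigma_{j-1}$ and $\sigma_j$ is an object counted by
$F^{\res}_{\ell_j}(\la^j,\eta^{j-1},\eta^j)$. Hence
\begin{equation*}
 Z(\RC(A,0)\cap\YY)=\sum_{\eta^1,\dots,\eta^k}H_{\eta^k}\prod_{j=1}^k
 \frac{F^{\res}_{\ell_j}(\la^j,\eta^{j-1},\eta^j)}{(q)_{\eta^j}} .
\end{equation*}
All terms have nonnegative coefficients, so we may sum over
$\eta^k,\eta^{k-1},\dots,\eta^1$ in this order. By Proposition~\ref{factor}
the result is $\prod_j\ch_{\la^j,\ell_j}$. Together with \eqref{many seas}
this gives
\begin{equation*}
 Z(\RC^{\res}(A,\la^*)\cap\YY)
 =\chi_{\la^*}\prod_{j=1}^k\ch_{\la^j,\ell_j}.
\end{equation*}

Apply $\psi=\langle\,\cdot\,\rangle$ to both sides. By \eqref{branch} and
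\eqref{orth} the right side becomes $b^\la_{\bla}(q)$. Since
$(\la^*|\theta)\le\ell$, Lemma~\ref{local}(2) shows that the set on the left
is defined by conditions on the strings of position less than $\ell$. By
\eqref{trunc} the left side becomes the generating function of
\begin{equation*}
 \bigl(\RC^{\res}(A,\la^*)\cap\YY\bigr)_\ell=\RC^\la_{\bla}.
\end{equation*}
Theorem~\ref{main} is proved. \qed

\end{document}
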